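\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\s{\sigma}
\def\a{\alpha}
\def\l{\lambda}
\def\d{\delta}
\def\o{\omega}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\def\fa{\mathfrak a}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\CN{\mathcal N}
\def\CS{\mathcal S}
\def\CO{\mathcal O}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\df}{def}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond the shrunken Weyl chambers]{Affine Deligne--Lusztig varieties beyond the shrunken Weyl chambers: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne--Lusztig varieties, Newton strata}
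\subjclass[2010]{14L05, 20G25}

\begin{abstract}
Let $G$ be a split reductive group. For every $w$ in the Iwahori--Weyl group and every $b$ with $\l_w\ge\nu_b+2\rho^\vee$, we decide whether $X_w(b)$ is empty, and we show that its dimension is obtained from the basic case by the formula of G\"ortz, Haines, Kottwitz and Reuman. This was proved by He for $w$ in a shrunken Weyl chamber. The bound $2\rho^\vee$ is optimal. In type $A$, and in some other cases, we also determine the closures of the Newton strata in this range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $G$ be a split connected reductive group over a non-archimedean local field $F$. Let $I\subset G(\breve F)$ be the standard Iwahori subgroup and $\tW$ the Iwahori--Weyl group. The affine Deligne--Lusztig variety
\[X_w(b)=\{gI;\ g^{-1}b\s(g)\in IwI\}\]
is a group-theoretic model for the intersection of a Kottwitz--Rapoport stratum with a Newton stratum. Let $\l_w$ be the dominant coweight with $w\in W_0t^{\l_w}W_0$, and let $\nu_b$ and $\kappa(b)$ be the Newton and Kottwitz invariants. If $X_w(b)\neq\emptyset$, then $\kappa(b)=\kappa(w)$ and $\l_w\ge\nu_b$.

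When $\nu_b$ is close to $\l_w$, these varieties behave irregularly. He \cite[Theorem 6.1, Corollary 6.4]{He21} showed that they behave uniformly once $\l_w\ge\nu_b+2\rho^\vee$, provided that $w$ lies in a shrunken Weyl chamber. We ask whether the same inequality suffices for all $w$.

\subsection{The main result}
The answer is yes. The notion of a $P$-alcove element is recalled in \S\ref{walls}.

\begin{theorem}\label{A}
Let $w\in\tW$ be arbitrary and suppose that $\l_w\ge\nu_b+2\rho^\vee$. Then $X_w(b)\ne\emptyset$ if and only if $\kappa(b)=\kappa(w)$ and $w$ is not a $P$-alcove element for any $P\ne G$. In this case, if $b_0$ is basic with $\kappa(b_0)=\kappa(w)$, then $X_w(b_0)\neq\emptyset$ and
\begin{equation}\label{formula}
\dim X_w(b)=\dim X_w(b_0)-\<\nu_b,\rho\>-\tfrac12\bigl(\df(b)-\df(b_0)\bigr).
\end{equation}
\end{theorem}

The range is optimal. For $w=t^\l w_0$ with $\l$ sufficiently regular, \eqref{formula} fails for \emph{every} $b$ with $\l\not\ge\nu_b+2\rho^\vee$ (see \S\ref{sharp}). Theorem \ref{main} is a more precise form of Theorem \ref{A}.

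Put $\CN_b=[b]\cap IwI$. For $F=\mathbb F_q((t))$ we also prove the following closure relations. We call $[b]$ \emph{unramified} if it meets a split maximal torus.

\begin{theorem}\label{B}
Let $w\in\tW$ be arbitrary, $\l_w\ge\nu_b+2\rho^\vee$ and $[b']\le[b]$. Then $\CN_{b'}\subset\overline{\CN_b}$ in each of the following cases.
\begin{enumerate}
\item All simple factors of $G$ are of type $A$, or $G=Sp_{2n}$.
\item The class $[b']$ is unramified.
\end{enumerate}
\end{theorem}

For shrunken elements we can use the larger range of \cite[Theorem 6.1]{He21}, and $G$ need not be split. The notation is recalled in \S\ref{shr}.

\begin{theorem}\label{C}
Let $G$ be unramified and adjoint, and let $w$ lie in a shrunken Weyl chamber. If $(\l_w^{\flat\flat})^\diamondsuit\ge\nu_b$, then $\overline{\CN_b}=\bigcup_{[b']\le[b]}\CN_{b'}$.
\end{theorem}

Three points are not settled here. Theorem \ref{A} is proved only for split groups. It does not give a closed formula for $\dim X_w(b_0)$ in the critical strips. We also do not know whether (1) and (2) can be dropped from Theorem \ref{B}.

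\subsection{Some previous results}
Formula \eqref{formula} was conjectured in \cite[Conjecture 9.5.1(b)]{GHKR2}, for $\ell(w)$ larger than an unspecified constant depending on $b$. For basic $b$, nonemptiness was settled in \cite{GHN} (see also \cite{Lim}), and the dimension for shrunken $w$ in \cite{He14}. Combined with these results, Theorem \ref{A} contains the split case of \cite[Corollary 6.4]{He21}. Schremmer \cite{Sc} and Sadhukhan \cite{Sa} treat arbitrary $b$ when $\l_w$ is far from all walls, which excludes the critical strips.

The closure rule was proved by Viehmann \cite{V13} at hyperspecial level, and by Mili\'cevi\'c and Viehmann \cite{MV} for cordial $w$. It fails for general $w$ and $b$ \cite{TV}.

\subsection{Old and new strategy}
He moves $w$ to a cordial element by cutting a gallery at a special vertex in the interior of its convex hull. In a critical strip there is no such vertex.

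We study instead the components of the $\CN_b$ whose dimension, suitably normalized, is largest. We bound the classes that occur in their closures from both sides. Section \ref{closed} shows that these closures reach the basic class. Section \ref{raise} shows that the Newton point can be raised, without loss of normalized dimension, until it is at least $\l_w-2\rho^\vee$. Purity then supplies all classes in between.

This use of purity comes from \cite{V13,MV}. The descent to Levi subgroups in Section \ref{excess} is a local version of the method of \cite{GHKR1,GHKR2}. The raising step is modelled on the root operators of Gaussent and Littelmann \cite{GL}, which were applied to affine Deligne--Lusztig varieties in \cite{MST}.

\section{Preliminary}

\subsection{The group}
Nonemptiness and dimension of $X_w(b)$ depend only on $\tW$ \cite[Theorem 6.1]{He14}, so we take $F=\mathbb F_q((t))$. Our statements are unchanged if we replace $\overline{\mathbb F}_q$ by an uncountable algebraically closed field $k$, and we do so. Put $\CO=k[[t]]$. Algebraic groups are identified with their $k((t))$-points. The word \emph{conjugate}, applied to elements of $G$, means $\s$-conjugate.

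Let $T$ be a split maximal torus, $V=X_*(T)\otimes\mathbb R$ and $K=G(\CO)$. Fix a $W_0$-invariant Euclidean norm on $V$. The element $t^\l$ acts on $V$ as translation by $\l$, and $x_\a(t^n\CO)$ fixes the half-space $\{\a\le n\}$. The base alcove $\fa$ lies in the dominant chamber and has $0$ in its closure. We write $\bar w\in W_0$ for the linear part of $w$, and $I_\fp$ for the Iwahori subgroup of an alcove $\fp$ of $V$.

\subsection{Parabolic subgroups and walls}\label{walls}
Parabolic subgroups $P=MU$ and their Levi factors always contain $T$. We write $U^-$ for the opposite unipotent radical, $\Phi_U$ for the set of roots in $U$, and $2\rho_U$ for their sum. Put $I_M=I\cap M$, and let $g_M\in M$ be the image of $g\in P$. A subscript $M$ on other symbols means that they are formed for $M$.

A wall $\{\a=n\}$ with $\a\in\Phi_U$ is a \emph{$U$-wall}. It is crossed \emph{upwards} if $\a$ increases. For a point or alcove $e$, let $U_e$ and $U^-_e$ be its fixers in $U$ and $U^-$. As $e$ moves upwards, $U_e$ shrinks and $U^-_e$ grows.

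An element $w$ is a \emph{$P$-alcove element} if $w\in\tW_M$ and no $U$-wall is crossed downwards from $\fa$ to $w\fa$.

\begin{theorem}[{\cite[Theorem 2.1.2]{GHKR2}}]\label{HN}
If $w$ is a $P$-alcove element, then every element of $IwI$ is $I$-conjugate to an element of $I_MwI_M$.
\end{theorem}

\begin{theorem}[{\cite[\S2]{HN}}]\label{red}
Every $w\in\tW$ can be transformed, by conjugations by simple reflections none of which increases the length, into an element $w'$ with the following property. There are $e\in\bar\fa$ and a vector $\nu$ fixed by $\bar w'$ such that $w'(e)=e+\nu$.
\end{theorem}

\subsection{The $\s$-conjugacy classes}\label{classes}
Put $\len(b)=\<\nu_b,\rho\>-\frac12\df(b)$. Let $\varpi_j$ be the fundamental weights, and let $\mu\in X_*(T)$ lift $\kappa(b)$. By \cite{Ko},
\begin{equation}\label{floor}
\len(b)=\<\mu,\rho\>+\sum_jn_j(b),\qquad n_j(b)=\lfloor\<\nu_b-\mu,\varpi_j\>\rfloor .
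\end{equation}
We call $j$ a \emph{break} of $b$ if $\a_j(\nu_b)>0$. At a break, $\<\nu_b-\mu,\varpi_j\>$ is an integer. If $\kappa(b)=\kappa(b')$ and $[b]\not\le[b']$, then $n_j(b)>n_j(b')$ for some break $j$ of $b$. In particular $\len$ is strictly increasing.

Suppose that $[b]$ meets $IwI$, and let $e\in\bar\fa$. Then
\begin{equation}\label{mazur}
\<\nu_b,2\rho\>\le\ell(w),\qquad \nu_b\le(w(e)-e)_{\rm dom}.
\end{equation}
The second bound is Mazur's inequality at the point $e$. It follows from the triangle inequality for the vector-valued distance in the extended building.

We call $(y,\fp)$ a \emph{straight pair} if $y\in\tW$ and $y(e)=e+\nu_y$ for some point $e$ of the open alcove $\fp$ and some $\nu_y$ fixed by $\bar y$. Then $y$ is straight with respect to $\fp$. By \cite{He14} (see \cite[Theorem 3.2]{He21}), we have $I_\fp yI_\fp\subset[y]$, and the affine Deligne--Lusztig variety attached to this double coset and $[y]$ has dimension $0$. Every class comes from a straight pair. By the Bruhat decomposition, every element of $G$ is therefore $I$-conjugate into $I_\fp yI_\fp$ for some straight pair. For a basic element we have $y\fp=\fp$.

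\subsection{Newton strata}
The sets $\CN_b\subset IwI$ are locally closed and stable under a congruence subgroup, and the class can only drop under specialization. Dimensions are computed modulo a congruence subgroup and normalized by $\dim I=0$. By \cite[Theorem 2.23]{He16} (see also \cite[\S3.1]{MV}),
\begin{equation}\label{NX}
\dim\CN_b=\dim X_w(b)+\<\nu_b,2\rho\>.
\end{equation}
For $g\in IwI$, the map $I\times I\to IwI$, $(i,h)\mapsto ihg\s(i)^{-1}$, is open and surjective. So if $S\subset IwI$ is stable under $I$-conjugation, then
\begin{equation}\label{open}
g\in\bar S\iff 1\in\overline{\{h\in I;\ hg\in S\}}.
\end{equation}

A \emph{Newton component} is an irreducible component of some $\CN_b$. It is defined over $\overline{\mathbb F}_q$. We call $g$ \emph{generic} if it is $I$-conjugate to a $k$-point lying over the generic point of a Newton component. Generic elements are dense in each Newton component.

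\section{The excess function}\label{excess}

\subsection{Purity}
Let $g\in IwI$. Let $Y\subset IwI$ be closed, irreducible and stable under a congruence subgroup, with generic class $[b_Y]$. Define their \emph{excess} by
\[\e(g)=\dim_g\CN_g-\len(g),\qquad \e(Y)=\dim Y-\len(b_Y).\]

We use Viehmann's purity theorem \cite[Theorem 1 and \S4.5]{V13}: if $j$ is a break of $b_Y$, then the locus in $Y$ where $n_j$ drops is empty or of pure codimension one.

\begin{lemma}\label{pure}
For $[b]\le[b_Y]$, every irreducible component of $Y_{\le b}=\{g\in Y;\ [g]\le[b]\}$ has dimension at least $\e(Y)+\len(b)$.
\end{lemma}

\begin{proof}
We show that for any $Y$ the codimension is at most $\sum_j\max(0,n_j(b_Y)-n_j(b))$. This is clear if $[b_Y]\le[b]$. Otherwise $n_j(b_Y)>n_j(b)$ at some break $j$ of $b_Y$. The component then lies in an irreducible divisor of $Y$ on which $n_j$ drops, and we conclude by induction.
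\end{proof}

\begin{corollary}\label{flat}
Let $g\in Y$.
\begin{enumerate}
\item We have $\e(g)\ge\e(Y)$. In particular $\e$ is upper semicontinuous.
\item If $\e(g)=\e(Y)$ and $[g]\le[b]\le[b_Y]$, then $g$ lies in some $Y'\subset Y$ with $[b_{Y'}]=[b]$ and $\e(Y')=\e(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the lemma with $b=g$. It follows that $\{\e\ge e\}$ is a finite union of closures of Newton components. For (2), let $Y'$ be a component of $Y_{\le b}$ through $g$. Then
\[\e(g)\ge\e(Y')\ge\e(Y)+\len(b)-\len(b_{Y'}),\]
which forces $[b_{Y'}]=[b]$ and $\e(Y')=\e(Y)$.
\end{proof}

\subsection{Descent to a Levi subgroup}

\begin{lemma}\label{local}
Let $(y,\fp)$ be a straight pair and $H=I\cap I_\fp$. Let $E\subset IwI\cap I_\fp yI_\fp$ be locally closed, defined over $\overline{\mathbb F}_q$, and stable under left and right multiplication by $H$. For $g\in E$ we have $\dim_g\CN_g\ge\dim_gE/H$, with equality if $g$ is generic.
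\end{lemma}

\begin{proof}
Consider $I\times^HE\to\CN_y$, $(i,g)\mapsto ig\s(i)^{-1}$. Its fibers are finite by \S\ref{classes}. The source has local dimension $\dim I/H+\dim_gE=\dim_gE/H$ at $(i,g)$. If $g$ is generic, then a component of the source through $(1,g)$ dominates the Newton component of $g$.
\end{proof}

For $g\in P\cap IwI$, let $\nu^M_g$ be the Newton point of $g_M$ in $M$, and put
\[\phi(g)=\dim_{gI}(IwI\cap UgI)/I-\<\nu_g^M,\rho_U\>.\]
The pairing depends only on $\kappa_M(g_M)$. Hence $\phi(hg)=\phi(g)$ for $h\in I_M$. We write $\e_M(g_M)$ for the excess of $g_M$ in its double coset $I_Mw_MI_M$.

\begin{proposition}\label{descent}
We have $\e(g)\ge\e_M(g_M)+\phi(g)$, with equality if $g$ is generic.
\end{proposition}

\begin{proof}
After conjugation by $I_M$ we have $g_M\in I_\fp yI_\fp$ for a straight pair with $y\in\tW_M$. To see this, take a straight pair for $M$ and move its point $e$ off the $U$-walls in a direction central for $M$. Now translate $\fp$ far downwards by a central cocharacter of $M$. Then $U^-_\fp$ lies in $I$ and acts trivially on $IwI/I$. Moreover $U\cap I\subset U_\fp$ and $P\cap IwI\subset U_\fp M$. So Lemma \ref{local} applies to
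\[E=IwI\cap I_\fp yI_\fp\cap UI_Mw_MI,\qquad E_M=I_Mw_MI_M\cap I_\fp yI_\fp .\]

The orbit $(I_\fp\cap P)y\fp$ has codimension $d=\sum_{\a\in\Phi_U}\max(0,-\a(\nu_y))$ in the cell $I_\fp y\fp$. Indeed, $d$ is the number of $U$-walls crossed downwards from $\fp$ to $y\fp$. The action map $U^-_\fp\times(I_\fp\cap P)y\fp\to I_\fp y\fp$ is a homogeneous fibration. Pull it back along the $U^-_\fp$-equivariant map $E/H\to I_\fp y\fp$. This gives
\[\dim_gE/H=d+\dim_g(E\cap P)/(H\cap P).\]
Next, $(E\cap P)/(H\cap P)\to E_M/(H\cap M)$ is a pullback of the $I_M$-homogeneous fibration $(IwI\cap UI_Mw_MI)/I\to I_Mw_MI_M/I_M$. Finally $\len(y)=\len_M(y)+\<\nu_y,\rho_U\>+d$. Together these give
\[\dim_gE/H-\len(y)=\dim_{g_M}E_M/(H\cap M)-\len_M(y)+\phi(g).\]

By Lemma \ref{local}, we get $\e(g)\le\e_M(g_M)+\phi(g)$ if $g$ is generic, and the opposite inequality if $g_M$ is generic. For arbitrary $g$, choose a Newton component of maximal dimension through $g_M$. By \eqref{open}, $g$ is a limit of elements $hg$ with $h\in I_M$ and $hg_M$ generic in this component. Upper semicontinuity finishes the proof.
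\end{proof}

\section{Closed Newton components}\label{closed}

Let $\nu\in V$, and let $P_\nu=MU$ be given by $\Phi_U=\{\a;\ \a(\nu)>0\}$. We say that $w$ is \emph{$\nu$-aligned} if it is a $P_\nu$-alcove element and the $W_M$-average of $w(0)$ is $\nu$. The following result should be compared with \cite{GHN,V21}, which concern whole strata.

\begin{proposition}\label{S}
If some irreducible component $Z$ of $\CN_b$ is closed in $IwI$, then $w$ is $\nu$-aligned for some $\nu\in W_0\nu_b$.
\end{proposition}

\begin{proof}
We begin with two remarks.

(a) If $w$ is $\nu$-aligned, then every element of $IwI$ is $I$-conjugate to some $m\in M$ whose Newton point has $W_M$-average $\nu$ (Theorem \ref{HN}). So this Newton point has norm at least $|\nu|$, with equality only if it equals $\nu$.

(b) If $w\in\tW_M$ and $w(0)$ has average $\nu$, then the number of upward minus downward crossings from $\fa$ to $w\fa$ is $\<\nu,2\rho_U\>$. So $w$ is $\nu$-aligned exactly when $\<\nu,2\rho_U\>$ is the number of $U$-walls between $\fa$ and $w\fa$.

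We use induction on $\ell(w)$, and then on the number of steps in Theorem \ref{red}. Suppose first that $w(e)=e+\nu$ with $e\in\bar\fa$ and $\bar w\nu=\nu$. Then $w$ is $\nu$-aligned, and $\nu\in W_0\nu_b$ by (a) and \eqref{mazur}.

Next let $s$ be a simple reflection with $sw<w$. On $IsI\times IswI$ consider the maps $(g_1,g_2)\mapsto g_1g_2$ and $(g_1,g_2)\mapsto g_2\s(g_1)$. Their values are conjugate. Over each double coset in its image, each map is a homogeneous fibration with irreducible fibers. So $Z$ gives a closed component of $[b]\cap Iw'I$, where $Iw'I$ receives the generic point of the preimage of $Z$ under the second map.

If $\ell(sws)=\ell(w)$, then $w'=sws$. The correspondence is then symmetric in $w$ and $w'$, so it also covers the case $ws<w$. Replacing $\fa$ by $s\fa$ preserves the total number of separating walls. It also preserves the number of $M$-walls or the number of $U$-walls, according to the type of the wall of $s$. Hence it preserves both, and alignment passes between $w$ and $w'$ by (b).

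It remains to treat $\ell(sws)=\ell(w)-2$. Here $w'\in\{sw,sws\}$, and by induction $w'$ is $\nu$-aligned with $\nu\in W_0\nu_b$. If the wall $H_s$ is an $M$-wall, then $w$ is $\nu$-aligned by (b). We assume that $H_s$ is a $U$-wall and derive a contradiction.

Let $g\in Z$ be generic and put $\mathcal P_s=I\cup IsI$. By (a), $g$ is $\mathcal P_s$-conjugate to some $m\in I_Mw'I_M$ which is basic in $M$, with Newton point $\nu$. After conjugation by $I_M$ we have $m=i\dot y$. Here $y\in\tW_M$ stabilizes an $M$-alcove, $i$ lies in its Iwahori subgroup in $M$, and $y(e)=e+\nu$ for a point $e$ of that alcove. Moving $e$ along $\mathbb R\nu$, we may assume that $e\in H_s$. Let $\fp$ be the alcove containing $e+r\nu$ for small $r>0$. Then $(y,\fp)$ is a straight pair.

Let $G_s\subset\mathcal P_s$ be the $k$-group generated by $T(k)$ and the two affine root groups of $H_s$. Its big cell lies in $U_eT(k)U_e^-$. Since $\dot yU_e\dot y^{-1}\subset I_\fp$ and $U^-_e\subset I_\fp$, we have $mh\in I_\fp yI_\fp\subset[b]$ for $h$ in the big cell. On the other hand, the wall $yH_s$ separates $\fp$ from $y\fp$. So $ys$ is shorter than $y$ with respect to $\fp$, and $m\dot s\notin[b]$ by \eqref{mazur}.

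The pairs $(x,h)\in\mathcal P_s\times G_s$ with $x^{-1}mh\s(x)\in IwI$ form an open set, because $IwI$ is open in $\mathcal P_sw'\mathcal P_s$. This set is irreducible and projects onto $G_s$. Its image in $IwI$ contains $g$ and lies generically in $[b]$, so it lies in $\bar Z=Z$. But the image contains a conjugate of $m\dot s$, a contradiction.
\end{proof}

\section{Raising the Newton point}\label{raise}

\subsection{Cells}
A \emph{cell} for $w$ is a triple $(P,y,C)$ such that
\begin{itemize}
\item $y\in\tW_M$ stabilizes the $M$-alcove $\Sigma$ containing $\fa$;
\item its Newton point $\nu$, which is central in $M$, satisfies $\a(\nu)\ge0$ for all $\a\in\Phi_U$;
\item $C$ is an irreducible component of $(IwI\cap UyI)/I$.
\end{itemize}
Let $\tilde C\subset U\dot yI_M$ be the preimage of $C$. It is irreducible and lies in $\CN_y$. Put $\e(C)=\dim C-\len(y)$.

We call $g\in IwI$ \emph{rigid} if it has a neighborhood in which every $g'$ with $\e(g')\ge\e(g)$ lies in $[g]$.

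\begin{lemma}\label{cell}
Let $g$ be generic, and either rigid or of unramified class. Then $g$ is $I$-conjugate to an element of $\tilde C$, for a cell with $\e(C)=\e(g)$ and $y$ superbasic in $M$. If $[g]$ is unramified, then $M=T$.
\end{lemma}

\begin{proof}
Every class comes from a superbasic class of a Levi subgroup. By the Iwasawa decomposition we may thus assume that $g\in P$, that $g_M$ is superbasic in $M$, and that its Newton point is nonnegative on $\Phi_U$. By Proposition \ref{descent} it suffices to show that $\ell_M(w_M)=0$. This is clear if $M=T$, so let $g$ be rigid.

By \cite[\S5.9]{GHKR1}, $M_{\rm ad}$ is a product of groups $PGL_n$, and in each factor a superbasic element $\tau$ of length zero has degree prime to $n$. Let $s$ be a simple affine reflection of this factor. Then $s\tau$ has two cycles, with slopes $d_1/n_1\neq d_2/n_2$. Since $|d_1n_2-d_2n_1|\le\ell(s\tau)=1$, the element $s\tau$ is straight of defect $n-2$. Thus $\len_M(s\tau)=\len_M(\tau)+1$.

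Suppose that $\ell_M(w_M)>0$. Any basic $m\in I_Mw_MI_M$ is $I_M$-conjugate into $I_{\Sigma'}\tau$, where $\Sigma'\ne\Sigma$ is an $M$-alcove stabilized by $\tau$. Choose a wall of $\Sigma'$ separating it from $\Sigma$, with reflection $s$. One affine root group of this wall lies in $I_M$, and left multiplication by its nontrivial elements takes $I_{\Sigma'}\tau$ into $I_{\Sigma'}s\tau I_{\Sigma'}$.

Hence every basic Newton component of $I_Mw_MI_M$ lies in the closure of a Newton component with $\len_M$ larger by one and dimension larger by at least one. By \eqref{open}, $g$ is a limit of elements $hg$, $h\in I_M$, with $hg_M$ not basic and $\e_M(hg_M)\ge\e_M(g_M)$. Their Newton points have larger norm than that of $g$, and $\e(hg)\ge\e(g)$ by Proposition \ref{descent}. This contradicts rigidity.
\end{proof}

\subsection{Shallow cells}\label{sh}
Fix a cell. Let $c\in\Sigma$ be the barycenter, taken in the span of the coroots of $M$. Then $y(c)=c+\nu$. For the rest of this section we use the positive system
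\[\Phi_U\cup\{\a\in\Phi_M;\ \a(c)<0\}.\]
All dominant representatives, and $\rho^\vee$, refer to it. The vector $\nu$ is dominant. Put $\mu=y(0)$. As $c$ is antidominant for $M$,
\begin{equation}\label{munu}
\nu-\mu=\bar yc-c\ge0 .
\end{equation}

Choose $p\in V$ with $p-c$ central in $M$ and $\a_j(p)=-1$ for all simple roots $\a_j\in\Phi_U$. Then $\a(p)\le-1$ for all $\a\in\Phi_U$, and $y(p)=p+\nu$. Hence
\begin{equation}\label{below}
U^-_p\subset I\cap\dot yI\dot y^{-1}.
\end{equation}

For a simple root $\a_j\in\Phi_U$, let $L$ be the Levi subgroup generated by $M$ and $\pm\a_j$. Let $R$ be the unipotent radical of $LU$, and put $N=U\cap L$ and $N^-=U^-\cap L$. We call the cell \emph{shallow at $j$} if $C\subset RN_p\,yI/I$.

\begin{proposition}\label{shallow}
If the cell is shallow at every $j$, then $\l_w\le\nu+2\rho^\vee$.
\end{proposition}

\begin{proof}
We claim that the closure $\bar C$ in $IwI/I$ is stable under $x_{-\a}(t\CO)$ for every simple root $\a$. If $\a\in\Phi_M$, this holds because $I_M$ stabilizes $C$. If $\a=\a_j\in\Phi_U$, then $x_{-\a}(t\CO)\subset N^-_p$. The set $N_pI_MN_p^-$ is open in the parahoric subgroup of $L$ at $p$, and it contains $N_p$. By \eqref{below}, a dense subset of the irreducible set $x_{-\a}(t\CO)C$ therefore lies in $(IwI\cap UyI)/I$. As $C$ is a component of the latter, the claim follows.

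Let $B^\pm=TU_B^\pm$ be the Borel subgroups of our positive system and its opposite. We compute in the adjoint group. The simple root groups generate $U_B^-(k)$, so $\bar C$ is stable under $t^{-\rho^\vee}U_B^-(k)t^{\rho^\vee}$. Take $gI\in C$, and write $t^{\rho^\vee}g\in Kt^\gamma K$ with $\gamma$ dominant.

The orbit $U_B^+(\CO)t^\gamma K/K$ is the preimage of the big cell under the projection of $Kt^\gamma K/K$ to a partial flag variety. So $ut^{\rho^\vee}g\in U_B^+t^\gamma K$ for general $u\in U_B^-(k)$. For general $u$ we also have $t^{-\rho^\vee}ut^{\rho^\vee}g\in UyI\subset U_B^+t^\mu K$. Thus $\gamma=\mu+\rho^\vee$. Since $g\in t^{-\rho^\vee}Kt^\gamma K$, we get $\l_w\le\mu+2\rho^\vee$. Now apply \eqref{munu}.
\end{proof}

\subsection{Cells that are not shallow}\label{deep}

\begin{proposition}\label{pump}
If the cell is not shallow at some $j$, then there is $g'\in IwI$ with $[g']>[y]$ and $\e(g')\ge\e(C)$.
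\end{proposition}

\begin{proof}
In this proof, alcoves and their Iwahori subgroups $I_\fp$, $I_\fq$ belong to the reduced building of $L$. The adjoint group of $L$ acts on it, and we let $R$ act trivially. Let $\o$ be the fundamental coweight of $L$ dual to $\a_j$.

\emph{Step 1: the branch point.}
Let $r>0$ be minimal such that $C\subset RN_{p_1}yI/I$, where $p_1=p-r\o$. Let $\fp$ be the alcove containing $p_1+r'\o$ for small $r'>0$, and put $\fq=t^\o\fp$. For every root $\a$ in $N$ we have $\a(p+\o)\le0$, so $\a(p_1+\o)<0$. Therefore
\begin{equation}\label{inI}
N^-_\fp\subset N^-_\fq\subset I .
\end{equation}

Let $Q$ be the group generated by $R$ and the parahoric subgroups of $L$. Let $\Omega$ be the $Q$-orbit of the pair $(\fp,yI)$. By \eqref{below} we have $I_\fp yI=N_\fp yI$, and $P\cap\dot yI\dot y^{-1}$ fixes $\fp$. This gives:

$(*)$ A pair in $\Omega$ whose first entry lies in $(P\cap Q)\fp$ belongs to $(P\cap Q)(\fp,yI)$. It is determined by its second entry.

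In particular $C$ lifts to a set $\hat C\subset\Omega$ of pairs with first entry in $N_{p_1}\fp$. On a dense open subset $\hat C^\circ$, the first entry lies in $I_\fp v\fp$ for a fixed element $v$ of the reflection group of the walls of $L$ through $p_1$. By minimality of $r$ we have $v\ne1$. Let $l$ be the distance from $\fp$ to $v\fp$. All walls through $p_1$ are $U$-walls. Hence
\[\d=\o+\zeta,\qquad\text{where }\zeta=-\bar v^{-1}\o,\]
is a nonzero sum of coroots of roots in $N$. Put $y^+=t^\d y$ and $a=\frac12\ell_M(t^\d)=\frac12\ell_M(y^+)$.

\emph{Step 2: moving the branch point.}
Let $\CS=I_\fq v\fp$. Every wall between $\fq$ and $\fp$, or between $\fp$ and $v\fp$, is a $U$-wall crossed downwards. So $N^-_\fq$ acts transitively on $\CS$, we have $I_\fp v\fp\subset\CS$, and $\dim\CS=\ell_L(t^\o)+l$. Since $v=t^\o vt^\zeta$ and $\ell_L(t^\zeta)=\ell_L(t^\o)$, we also have
\[\CS=t^\o\,I_\fp vI_\fp\, t^\zeta\fp,\]
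with lengths adding. Define
\[\CS^+=t^\o\,(N_{p_1}\cap I_\fp vI_\fp)\,(I_\fp\cap P)\,t^\zeta\fp\ \subset\ \CS\cap N_\fp I_Mt^\d\fp .\]

The set $(N_{p_1}\cap I_\fp vI_\fp)\fp$ is open and nonempty in $I_\fp v\fp$, so it has dimension $l$. There are $\<\o,2\rho_N\>$ walls between $\fp$ and $t^\zeta\fp$. Of these, $2a$ are $M$-walls, and among the rest the upward crossings exceed the downward ones by $\<\zeta,2\rho_N\>$. The dimension of $(I_\fp\cap P)t^\zeta\fp$ counts the $M$-walls and the upward crossings, so it is $a+\<\d,\rho_N\>=a+\<\d,\rho_U\>$. Thus $\CS^+$ is irreducible of dimension $l+a+\<\d,\rho_U\>$.

Let $\mathcal D$ be the closure of $N_\fq^-\hat C^\circ$ in $\Omega\cap(\CS\times IwI/I)$. This makes sense by \eqref{inI}. The set $\mathcal D$ is irreducible, and $\mathcal D\to\CS$ is a homogeneous fibration with fibers of dimension at least $\dim C-l$. By $(*)$, the part of $\mathcal D$ over $\CS^+$ maps injectively to $IwI/I$. Its image $C^+$ satisfies
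\begin{equation}\label{Cplus}
C^+\subset RN_\fp I_M\,t^\d N_\fp\,yI/I\subset UI_My^+I/I .
\end{equation}
At each of its points, $C^+$ has dimension at least $D=\dim C+a+\<\d,\rho_U\>$.

\emph{Step 3: the excess.}
The proposition follows from the next statement, applied to a lift of a point of $C^+$.

$(**)$ Let $g'\in IwI\cap UI_My^+I_M$. If $(IwI\cap UI_My^+I)/I$ has dimension at least $D$ at $g'I$, then $\e(g')\ge\e(C)$ and $[g']>[y]$.

Indeed, this variety is fibered over $I_My^+I_M/I_M$, which has dimension $2a$. So
\[\phi(g')\ge D-2a-\<\nu+\d,\rho_U\>=\dim C-a-\<\nu,\rho_U\>.\]
We have $y^+(c)=c+\nu+\d$. By \eqref{mazur} and \eqref{floor} for $M$, every class meeting $I_My^+I_M$ has $\len_M$ at most $\len_M(y)+a$. Corollary \ref{flat}(1), applied to the whole double coset, gives $\e_M(g'_M)\ge a-\len_M(y)$. Since $\len(y)=\len_M(y)+\<\nu,\rho_U\>$, Proposition \ref{descent} gives $\e(g')\ge\e(C)$.

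Finally, $\nu_{g'}$ dominates the $W_M$-average of $\nu+\d$, which is strictly larger than $\nu$.
\end{proof}

\section{Proof of main theorem}

Our main result has the following precise form. All classes in this section have Kottwitz invariant $\kappa(w)$, and $b_0$ is basic.

\begin{theorem}\label{main}
Suppose that $w$ is not a $P$-alcove element for any $P\ne G$. Then $X_w(b_0)\ne\emptyset$, and the following hold.
\begin{enumerate}
\item For every $b$, the left side of \eqref{formula} is at most the right side.
\item If \eqref{formula} holds for $[b]$, then it holds for all smaller classes.
\item Every maximal class for which \eqref{formula} holds satisfies $\nu_b\ge\l_w-2\rho^\vee$.
\end{enumerate}
\end{theorem}

Theorem \ref{A} follows from (2), (3) and \S\ref{empty}.

\subsection{The emptiness pattern}\label{empty}
Let $w$ be a $P$-alcove element with $P\ne G$. Suppose that $[b]$ meets $IwI$ and $\l_w\ge\nu_b+2\rho^\vee$. We derive a contradiction.

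Put $\mu=w(0)$. Then $\a(\mu)\ge-1$ for $\a\in\Phi_U$. Use a positive system which contains $\Phi_U$ and for which $\mu$ is $M$-dominant. Then $\mu+\rho^\vee$ is dominant. Let $\a_j\in\Phi_U$ be simple, and write $\l_w=x\mu$ with $x\in W_0$. Theorem \ref{HN} gives $\<\nu_b,\varpi_j\>\ge\<\mu,\varpi_j\>$. So
\[\<\mu+2\rho^\vee,\varpi_j\>\le\<\l_w,\varpi_j\>=\<\mu+\rho^\vee,x^{-1}\varpi_j\>-\<\rho^\vee,x^{-1}\varpi_j\>\le\<\mu+\rho^\vee,\varpi_j\>+\<\rho^\vee,\varpi_j\>.\]
Equality holds throughout. Hence $x^{-1}\varpi_j=w_0\varpi_j$, and $\mu+\rho^\vee$ is orthogonal to the roots of the simple factor containing $\a_j$. As $\mu$ is $M$-dominant, this factor has no roots in $M$. So $w$ acts on it as translation by $-\rho^\vee$ and crosses a $U$-wall downwards, a contradiction.

\subsection{Proof of Theorem \ref{main}}
Let $e$ be the maximum of $\e$ on $IwI$, and let $\mathcal B$ be the set of classes on which it is attained. By \eqref{NX},
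\[\dim X_w(b)\le e-\<\nu_b,\rho\>-\tfrac12\df(b),\]
with equality exactly when $[b]\in\mathcal B$.

Let $[b]\in\mathcal B$, and let $Y$ be the closure of a component of $\CN_b$ of maximal dimension. By Corollary \ref{flat}(1), $\e$ equals $e$ on all of $Y$. Let $[b']$ be minimal among the classes meeting $Y$. A component of $Y\cap\CN_{b'}$ is closed, and has dimension at least $e+\len(b')$ by Lemma \ref{pure}. It is therefore a component of $\CN_{b'}$. Proposition \ref{S} and the hypothesis on $w$ show that $b'$ is basic. By Corollary \ref{flat}(2), every class below $[b]$ lies in $\mathcal B$. This proves that $X_w(b_0)\neq\emptyset$, and it proves (1) and (2).

Now let $[b]$ be maximal in $\mathcal B$, and let $g$ be generic in the chosen component. All classes near $g$ are at least $[b]$, so $g$ is rigid. Lemma \ref{cell} gives a cell with $[y]=[b]$ and $\e(C)=e$. By Proposition \ref{pump} and the maximality of $[b]$, this cell is shallow at every $j$. Proposition \ref{shallow} gives (3). \qed

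\subsection{The bound is optimal}\label{sharp}
Write $w=xt^\l y$ with $x,y\in W_0$ and $t^\l y\fa$ in the dominant chamber. Put $\eta(w)=yx$ and
\[d_w(b)=\tfrac12\bigl(\ell(w)+\ell(\eta(w))-\df(b)\bigr)-\<\nu_b,\rho\>.\]
By \cite{He14}, $\dim X_w(b)\le d_w(b)$. Equality holds if $b$ is basic, $w$ is shrunken with $\l\neq 0$, $G$ is simple, and $\eta(w)$ has full support.

Let $G$ be simple and adjoint, and let $w=t^\l w_0$ with $\l$ dominant and sufficiently regular. Then \eqref{formula} says that $\dim X_w(b)=d_w(b)$. Put $z=t^{\rho^\vee}w_0$ and $\gamma=\l-2\rho^\vee$. We have $z^{-1}wz=w_0t^\gamma$ and $\ell(w)=\ell(w_0t^\gamma)+2\ell(z)$. Deligne--Lusztig reduction \cite[Proposition 3.3]{He21} along a minimal gallery from $\fa$ to $z\fa$ gives
\[\dim X_w(b)=\max\Bigl\{\dim X_{w_0t^\gamma}(b)+\ell(z),\ \max_{1\le i\le\ell(z)}\bigl(\dim X_{w_i}(b)+i\bigr)\Bigr\}.\]
Here $\ell(w_i)=\ell(w)-2i+1$ and $\eta(w_i)=w_0s_{\beta_i}$, where $\beta_i$ is the positive root of the $i$th wall crossed.

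The gallery stays in the box where all simple roots lie between $0$ and $1$. So $\beta_i$ is not simple, $\ell(\eta(w_i))\le\ell(w_0)-3$, and $d_{w_i}(b)+i<d_w(b)$. If $\nu_b\not\le\gamma$, then $X_{w_0t^\gamma}(b)=\emptyset$, and \eqref{formula} fails.

The same example shows that the bound in Theorem \ref{B} is optimal. For a simple root $\a$ and $b=t^{\gamma+\a^\vee}$, we get $\dim\CN_b\le\dim\CN_{t^\gamma}$ from \eqref{NX}. Thus $\CN_{t^\gamma}\not\subset\overline{\CN_b}$.

\section{Closure relations}

\subsection{A local form of Proposition \ref{pump}}

\begin{proposition}\label{curve}
In Proposition \ref{pump}, suppose that any two roots in $N$ have nonnegative inner product. Then a general element of $\tilde C$ is a limit of $I$-conjugates of elements $g'\in P\cap IwI$ with $[g']>[y]$ and $\e(g')\ge\e(C)$.
\end{proposition}

\begin{proof}
Keep the notation of \S\ref{deep}. By assumption $\a(\d)\ge0$ for all roots $\a$ in $N$. Hence
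\begin{equation}\label{dom}
t^\d N_\fp t^{-\d}\subset N_\fp,\qquad(\dot y^+)^{-1}N^-_\fp\dot y^+\subset N_\fp^- .
\end{equation}

Let $g\in\tilde C$ lie over $\hat C^\circ$, and write $g\in Rn\dot yI_M$ with $n\in N_{p_1}$. Let $\mathcal G\subset L$ be the reductive $k$-group generated by $T(k)$ and the affine root groups of the walls through $p_1$. Then $n\fp=n_0\fp$ with $n_0\in N\cap\mathcal G$. By the Bruhat decomposition, $n_0=u_1\dot vu_2$ with $u_1,u_2\in N^-\cap\mathcal G$ and $\dot vu_2\dot v^{-1}\in N$. The last condition implies that $u_2$ fixes $t^\zeta\fp$.

For $z\in t+k$ put
\[u(z)=\o(t/z)\,u_1\,\o(t/z)^{-1}\,u_1^{-1}\in N_\fq^-\subset I .\]
This is polynomial in $z$, and $u(t)=1$. If $z\ne t$, then $z\in\CO^\times$ and
\[u(z)n\fp=\o(z)^{-1}t^\o u_1\dot v\,t^\zeta\fp=\o(z)^{-1}t^\o n_0t^\zeta\fp\in\CS^+ .\]
Thus $u(z)gI\in C^+$ and $u(z)n\in I_\fp t^\d I_\fp$. We have $I_\fp yI_\fp=N_\fp yI_\fp$, so \eqref{dom} gives $u(z)g\in RI_\fp y^+I_\fp$.

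By \eqref{dom}, $y^+$ is a $(P\cap L)$-alcove element with respect to $\fp$. Apply Theorem \ref{HN} in $L$, and use $I_\fp=N_\fp^-(I_\fp\cap P)$. We obtain $i\in N_\fp^-\subset I$ with
\[g'=i^{-1}u(z)g\,\s(i)\in UI_My^+I_M .\]
By \eqref{Cplus} and \eqref{dom}, we have $i^{-1}C^+\subset RI_\fp y^+I/I\subset UI_My^+I/I$. Since $g'I\in i^{-1}C^+$, statement $(**)$ applies to $g'$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $g_0\in\CN_{b'}$ and $e=\e(g_0)$. In case (1), let $S$ be the set of $g\in IwI$ with $\e(g)\ge e$. In case (2), let $S$ be the set of such $g$ whose class is unramified. Let $Y$ be an irreducible component of $\bar S$ through $g_0$. It is the closure of a Newton component, and $\e(Y)=e$ by Corollary \ref{flat}(1).

A generic element of this Newton component has a conjugation-stable neighborhood in which $S$ meets only the class $[b_Y]$. In case (1) it is therefore rigid. By Lemma \ref{cell}, the neighborhood meets $\tilde C$ for a cell with $[y]=[b_Y]$ and $\e(C)=e$.

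The hypothesis on $N$ in Proposition \ref{curve} holds for every $j$. This is clear in type $A$. In case (2) it holds because $M=T$. If $G=Sp_{2n}$, then $M$ has a superbasic element and so is a product of general linear groups. The new factor of $L$ is then general linear, or symplectic with its Siegel parabolic.

In case (2) the elements $g'$ of Proposition \ref{curve} lie in a Borel subgroup, so their classes are unramified. In both cases they would lie in $S$, contrary to the choice of the neighborhood. Hence the cell is shallow at every $j$, and $\nu_{b_Y}\ge\l_w-2\rho^\vee\ge\nu_b$ by Proposition \ref{shallow}. Corollary \ref{flat}(2) gives $g_0\in\overline{\CN_b}$. \qed

\subsection{Proof of Theorem \ref{C}}\label{shr}
Now $G$ is unramified and adjoint. Write $w=xt^\l y$ as in \S\ref{sharp}. Let $J$ be the set of left descents of $y$, let $\rho_J^\vee$ be the sum of the corresponding fundamental coweights, and put $\l'=\l-\rho_J^\vee$. Following \cite[\S5.2]{He21}, $\l_w^{\flat\flat}$ is the least dominant coweight $\mu$ such that $\mu+(-\s^{-1}\rho_J^\vee)_{\rm dom}-\l'$ is a sum of positive coroots. The symbol $\diamondsuit$ denotes the $\s$-average.

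A simple root $\a$ takes values in $(\a(\l'),\a(\l')+1)$ on $t^\l y\fa$. Since $w$ is shrunken, $x^{-1}\fa$ does not lie in this strip, so $\a<\a(\l')$ on $x^{-1}\fa$. The two alcoves thus lie in opposite chambers at the vertex $\l'$. It follows that
\[w=(xt^{\l'}v)(v^{-1}t^{\rho_J^\vee}y)\]
is length additive for \emph{every} $v\in W_0$. He uses one such $v$. We let it depend on the point.

Let $g=i\dot xt^\l\dot yi'\in\CN_{b'}$, with $i,i'\in I$ and $[b']\le[b]$. Put
\[g_0=t^{\rho_J^\vee}\dot yi'\s(i\dot xt^{\l'})\in Kt^\gamma K,\qquad\gamma\text{ dominant}.\]
Then $t^{\s(\l')}\in Kt^{-\rho_J^\vee}Kt^\gamma K$. Hence $\s^{-1}\gamma\ge\l_w^{\flat\flat}$, and $[b]\le[t^\gamma]$. The $W_0$-translates of the big cell cover a partial flag variety, so we may choose $v$ with $g_0\s(\dot v)\in Kt^\gamma I$.

Write $g=g_1g_2$ with $g_1=i\dot xt^{\l'}\dot v$. Then $g'=g_2\s(g_1)$ lies in $Iut^\gamma I$ for some $u\in W_0$. By \cite[Theorem 4.2]{He21}, $ut^\gamma$ is cordial with generic class $[t^\gamma]$. By \cite[Theorem 1.1]{MV}, the classes meeting a cordial double coset form a saturated set and satisfy the closure rule. So $g'$ lies in the closure of $[b]\cap Iut^\gamma I$.

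For $h\in I$, the element $g_1hg_2$ lies in $IwI$ and is conjugate to $hg'$. Now \eqref{open} gives $g\in\overline{\CN_b}$. The opposite inclusion holds because classes drop under specialization. \qed

\end{document}
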